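# Transport coefficients of frictional granular flows at moderate densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuum models of bedload transport usually include interparticle friction only through an effective restitution coefficient and a fitted radial distribution function. Here the Navier–Stokes coefficients are derived from the Enskog equation for inelastic spheres that either slide, following Coulomb's law, or stick at contact. No expansion in friction or inelasticity is made, and both dry and immersed grains are treated. The approximations are a two-temperature Maxwellian reference state and a finite polynomial basis that includes spin polarization. Friction then enters through six elementary functions of one parameter. We obtain the shear, bulk and vortex viscosities, the thermal conductivity and the density-gradient coefficient of the heat flux. Within this approximation, the shear viscosity of a suspension has no singularity for any physical value of the parameters. For restitution coefficients $e\ge5/9$, weak friction raises it at every density, an effect that an effective restitution coefficient does not reproduce.

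## 1. Introduction

Grains in rivers and industrial devices collide inelastically, rub against each other and interact with a surrounding fluid. Kinetic theory has incorporated these ingredients one at a time. Garzó & Dufty (1999) (GD-theory) derived the transport coefficients of smooth spheres at moderate densities and arbitrary inelasticity. Gómez González & Garzó (2019) (GG-theory) added the fluid through a drag force and a stochastic force.

Friction has proved harder. The bedload model of Chassagne, Bonamy & Chauchat (2023) (CBC-theory) follows Jenkins & Zhang (2002) and uses an effective restitution coefficient in the dissipation rate. Garzó (2023) compared the three theories and suggested that a complete frictional extension might be unnecessary. As a more systematic route, he proposed extending the dilute rough-sphere theory of Kremer, Santos & Garzó (2014) to moderate densities. Kremer (2024) did so for a dry gas with a 29-moment method, going beyond the slightly inelastic theory of Lun (1991).

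These rough-sphere theories assume a constant tangential restitution coefficient, so they contain no friction coefficient. The standard model with sliding and sticking is that of Walton (1993). For this model, Herbst, Huthmann & Zippelius (2000) studied homogeneous cooling, and Jenkins & Zhang (2002) treated weak friction and weak inelasticity. Yang, Padding & Kuipers (2016) derived dense-gas closures for two-fluid codes, so collisional fluxes with Coulomb friction are not new in themselves. To our knowledge, the first-order problem has not been solved for this model at arbitrary dissipation with its cooling, bath and spin-polarization terms.

That problem is solved below. We also retain two spin-dependent moments that are absent from the approximations of Kremer *et al.* (2014) and Kremer (2024). They were used for conservative gases by Condiff, Lu & Dahler (1965), and they appear in the exact solution of the rough Maxwell model (Santos & Kremer 2023). The results are given in §2 and derived in the appendices.

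## 2. Overview

### 2.1. Model and approximations

The spheres have unit mass, diameter $d$ and moment of inertia $I=Kd^2/4$, with $0<K\le2/3$. Let $\mathbf k$ be the unit vector from sphere 1 to sphere 2. Split the relative velocity at contact into normal and tangential parts,
$$g_n\mathbf k+\mathbf g_t=\mathbf v_1-\mathbf v_2+\tfrac d2(\boldsymbol\omega_1+\boldsymbol\omega_2)\times\mathbf k .$$
A collision produces the changes
$$\Delta\mathbf v_1=-\Delta\mathbf v_2=-\mathbf J,\qquad I\Delta\boldsymbol\omega_{1,2}=-\tfrac d2\,\mathbf k\times\mathbf J,\qquad \mathbf J=ag_n\mathbf k+b\,\mathbf g_t, \tag{2.1}$$
$$a=\frac{1+e}2,\qquad b=\min\Big\{b_0,\frac{\mu ag_n}{|\mathbf g_t|}\Big\},\qquad b_0=\frac{K(1+\beta_0)}{2(1+K)}. \tag{2.2}$$
Here $e\in[0,1]$ is the normal restitution coefficient, $\mu$ is the friction coefficient, and $\beta_0\in(-1,1]$ is the tangential restitution coefficient of sticking contacts.

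The fluid is modelled as in Gómez González & Garzó (2019, 2020):
$$\partial_tf+\mathbf v\cdot\nabla f=J_E[f]+\gamma\,\partial_{\mathbf v}\!\cdot\!(\mathbf v-\mathbf u_f+T_b\partial_{\mathbf v})f+\gamma_r\,\partial_{\boldsymbol\omega}\!\cdot\!\Big(\boldsymbol\omega-\boldsymbol\omega_f+\frac{T_b}I\partial_{\boldsymbol\omega}\Big)f. \tag{2.3}$$
In the Enskog operator $J_E$, the radial distribution function $g_0(\phi)$ is evaluated at the contact point. The drag rates $\gamma,\gamma_r$ may depend on the volume fraction $\phi$.

Let $n,\mathbf u,\bar{\boldsymbol\omega},T,T_r$ be the number density, flow velocity, mean spin, and translational and rotational temperatures. The slip $\mathbf u-\mathbf u_f$ and the spins $\bar{\boldsymbol\omega},\boldsymbol\omega_f$ are counted as first order in the gradients. Put $\mathbf c=(\mathbf v-\mathbf u)/\sqrt T$ and $\mathbf w=\sqrt{I/T_r}\,\boldsymbol\omega$, and let $f_M$ be the Maxwellian $\propto n\,\mathrm e^{-(c^2+w^2)/2}$. We solve (2.3) to first order by the Chapman–Enskog method with
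$$f=f_M(1+\Phi),\qquad\Phi=\bar{\mathbf w}\cdot\mathbf w+\tfrac12\Pi:\mathbf{cc}+\tfrac12\Omega:\mathbf{ww}+\sum_{\alpha=1}^4\frac{\mathbf m_\alpha\cdot\boldsymbol\psi^{(\alpha)}}{C_\alpha}. \tag{2.4}$$
The tensors $\Pi$ and $\Omega$ are symmetric and traceless, and $\circ$ will denote the symmetric traceless part of a tensor. The vector functions are:

| $\alpha$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\boldsymbol\psi^{(\alpha)}$ | $(c^2-5)\mathbf c$ | $(w^2-3)\mathbf c$ | $(\mathbf{ww})^\circ\cdot\mathbf c$ | $\mathbf c\times\mathbf w$ |
| norm $C_\alpha$ | 10 | 6 | 10/3 | 2 |
| degrees $(i_\alpha,j_\alpha)$ in $(\mathbf c,\mathbf w)$ | (3,0) | (1,2) | (1,2) | (1,1) |

Together with $\mathbf c$, they span all polar vectors of degree at most three. The two additional moments mentioned in §1 are $\Omega$ and $\mathbf m_3$. Equation (2.4) is the only approximation made in the first-order problem.

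### 2.2. Friction averages and energy balance

Define
$$\theta=\frac{T_r}T,\quad r^2=\frac\theta K,\quad L^2=1+r^2,\quad S=\frac rL,\quad\Gamma=\phi g_0,\quad\nu=4nd^2g_0\sqrt{\pi T}.$$
Friction enters through averages $A_l$ of $b$ and $B_l$ of $b^2$, for $l=0,1,2$. With $\tau=\mu a/(b_0L)$ and $\sigma=\tau^2/(1+\tau^2)$, they are
$$\begin{aligned}A_0&=\tfrac12b_0(\tau\operatorname{arccot}\tau+\sigma),&A_1&=b_0\Big[1+\tau-\frac{1+\frac32\tau^2+\tau^4}{(1+\tau^2)^{3/2}}\Big],\\ A_2&=\tfrac12(3A_0-b_0\sigma^2),&B_l&=b_0^2\big[1-(1+\tau^2)^{-1-l/2}\big].\end{aligned} \tag{2.5}$$
Any other dependence of $b$ on the impact angle changes only these six functions. We abbreviate $A=A_0$, $B=B_0$, $A'=A_2-A_0$, $B'=B_2-B_0$, and
$$\delta_t=S^2A'-r^2B',\qquad\delta_r=\frac{S^2A'}K-\frac{B'}{K^2},$$
$$R_t=\tfrac32a(1-a)+A_1-L^2B_1,\qquad R_r=\frac{A_1-L^2B_1/\theta}K.$$

The zeroth-order cooling rates and the pressure are
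$$\zeta_t=\frac{4\nu}3[a(1-a)+A-L^2B],\qquad\zeta_r=\frac{4\nu}{3K}\Big(A-\frac{L^2B}\theta\Big),\qquad p=nT(1+4a\Gamma). \tag{2.6}$$
Set $\Lambda_t=2\gamma(T_b/T-1)-\zeta_t$ and $\Lambda_r=2\gamma_r(T_b/T_r-1)-\zeta_r$. To first order, the material derivatives of the temperatures are
$$\frac{D\ln T}{Dt}=\Lambda_t+\Big(\frac{16}3\Gamma R_t-\frac{2p}{3nT}\Big)\nabla\cdot\mathbf u,\qquad\frac{D\ln T_r}{Dt}=\Lambda_r+\frac{16}3\Gamma R_r\nabla\cdot\mathbf u. \tag{2.7}$$

We consider two reference states:

- **Dry cooling:** $\gamma=\gamma_r=0$ and $\zeta_t=\zeta_r\equiv\bar\zeta$.
- **Steady suspension:** $\Lambda_t=\Lambda_r=0$, with $\bar\zeta\equiv0$.

In a one-temperature description, $T_r$ is a function of $n$ and $T$. Call its logarithmic slopes $h_n$ and $h_T$. Let $\Lambda_{tn},\Lambda_{tt},\Lambda_{tr}$ be the derivatives of $\Lambda_t$ with respect to $\ln n,\ln T,\ln T_r$, and similarly for $\Lambda_r$. Then
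$$\begin{aligned}\lambda_T&\equiv-\Lambda_{tt}-\Lambda_{tr}h_T,&\Lambda_{rt}+\Lambda_{rr}h_T&=-h_T\lambda_T,\\ \lambda_n&\equiv-\Lambda_{tn}-\Lambda_{tr}h_n,&\Lambda_{rn}+\Lambda_{rr}h_n&=-h_T\lambda_n.\end{aligned} \tag{2.8}$$
For dry cooling, $h_T=1$, $h_n=0$, $\lambda_T=\bar\zeta/2$ and $\lambda_n=\bar\zeta(1+\phi\,\partial_\phi\ln g_0)$. For the suspension one takes the root with the smaller $\lambda_T$. If there is no such slow real mode, $T_r$ must be kept as a field (Appendix B.4).

### 2.3. Momentum flux

With $\mathsf D=(\nabla\mathbf u)^\circ$, the pressure tensor is
$$P_{ij}=(p-\eta_b\nabla\cdot\mathbf u)\delta_{ij}-2\eta D_{ij}-2\eta_r\epsilon_{ijk}\big(\tfrac12\nabla\times\mathbf u-\bar{\boldsymbol\omega}\big)_k. \tag{2.9}$$
The **shear viscosity** is
$$\eta=nT\Big[1+\tfrac45\Gamma(2a+3A_1)\Big]\frac{N_{yy}E_t-N_{xy}E_r}{N_{xx}N_{yy}-N_{xy}N_{yx}}+\frac{n\nu d^2}{60}(4a+3A), \tag{2.10}$$
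where
$$E_t=1+\tfrac45\Gamma[6a^2-4a+(6a-1)A_1-2L^2B_1],\qquad E_r=\tfrac85\Gamma R_r,$$
$$\mathsf N=\operatorname{diag}(2\gamma,2\gamma_r)-\tfrac12\bar\zeta\,\mathsf 1-\tfrac{\nu}{20}\mathsf Q,$$
$$\begin{aligned}Q_{xx}&=-16a(2-a)-32A+32aA_2+(16-\tfrac83r^2)B-\tfrac{32}3S^2A'-(16+\tfrac{16}3r^2)B',\\ Q_{xy}&=-\tfrac{40}3r^2B-\tfrac{16}3\delta_t,\\ Q_{yx}&=\tfrac83\big[A/K-(1+6/r^2)B/K^2\big]+\tfrac{16}3\delta_r,\\ Q_{yy}&=-\tfrac{80}3A/K+\tfrac{56}3B/K^2+\tfrac{32}3\delta_r.\end{aligned} \tag{2.11}$$

The **vortex and bulk viscosities** are
$$\eta_r=\frac{n\nu d^2A}{12},\qquad\eta_b=\frac{n\nu d^2a}9+\frac{p\,\theta\vartheta}{1+\theta h_T}, \tag{2.12}$$
$$\vartheta=\frac{h_n+\frac23h_T(1+4a\Gamma)+\frac{16}3\Gamma(R_r-h_TR_t)}{\bar\zeta/2+h_T\Lambda_{tr}-\Lambda_{rr}}. \tag{2.13}$$
The second term of $\eta_b$ arises when the total kinetic energy is the hydrodynamic field. It is absent if both temperatures are kept. The mean spin obeys
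$$nI\frac{D\bar{\boldsymbol\omega}}{Dt}=4\eta_r\big(\tfrac12\nabla\times\mathbf u-\bar{\boldsymbol\omega}\big)-nI\gamma_r(\bar{\boldsymbol\omega}-\boldsymbol\omega_f).$$

### 2.4. Heat flux

The total heat flux is $\mathbf q=-\kappa\nabla T-\kappa_\phi\nabla\phi$, with
$$\kappa=n\sqrt T\,\ell\cdot\mathsf v_T+\frac{n\nu d^2}6(a+A+r^2Ah_T),\qquad\phi\kappa_\phi=nT^{3/2}\ell\cdot\mathsf v_n+\frac{n\nu d^2}6Tr^2Ah_n. \tag{2.14}$$
The four-component vectors $\mathsf v_T,\mathsf v_n$ solve
$$(\mathsf H-\lambda_T)\mathsf v_T=\sqrt T\,\mathsf s^T,\qquad\mathsf H\,\mathsf v_n=\sqrt T\,\mathsf s^n+\lambda_n\mathsf v_T, \tag{2.15}$$
where the matrices are assumed invertible, and
$$\begin{aligned}H_{\alpha\beta}&=\big[i_\alpha\gamma+j_\alpha\gamma_r-\tfrac12(i_\alpha+j_\alpha)\bar\zeta\big]\delta_{\alpha\beta}-\nu G_{\alpha\beta}/(6C_\beta),\\ s^T_\alpha&=U_\alpha+h_TV_\alpha+\Gamma\big[\tfrac12(1+i_\alpha+j_\alpha h_T)+(h_T-1)\theta\partial_\theta\big]F_\alpha,\\ s^n_\alpha&=h_nV_\alpha+\Gamma\big[2+\phi\,\partial_\phi\ln g_0+\tfrac12j_\alpha h_n+h_n\theta\partial_\theta\big]F_\alpha.\end{aligned}$$
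The coefficients are:

| $\alpha$ | $\ell_\alpha$ | $U_\alpha$ | $V_\alpha$ | $F_\alpha$ |
|---|---|---|---|---|
| 1 | $\frac12+\frac25\Gamma(3a+2A_1)$ | $5+4\Gamma[e(3a+2A_1)-2R_t]$ | 0 | $-8eR_t$ |
| 2 | $\frac\theta2+\frac43\Gamma r^2A_1$ | $-8\Gamma R_r$ | $3+8\Gamma eA_1/K$ | $-8eR_r$ |
| 3 | $-\frac45\Gamma r^2A_1$ | $\frac83\Gamma R_r$ | $-\frac83\Gamma eA_1/K$ | $\frac83eR_r$ |
| 4 | $\frac{8\Gamma rA}{\sqrt\pi}$ | $-\frac{8\Gamma A}{\sqrt\pi Kr}$ | $-\frac{8\Gamma rA}{\sqrt\pi}$ | $\frac{8[(1+\theta)A-2L^2B]}{\sqrt\pi Kr}$ |

The collision matrix is
$$\mathsf G=\begin{pmatrix}\frac{25}6Z_{xx}+2Q_{xx}&\frac52Z_{xy}&Q_{xy}&0\\ \frac52Z_{yx}&\frac32Z_{yy}+2W_1&W_2+W_3-\frac23W_1&-W_4\\ Q_{yx}&W_2+W_3-\frac23W_1&\frac12Q_{yy}+\frac{13W_1-12W_2+33W_3}{18}&\frac56W_4\\ 0&-W_5&\frac56W_5&2W_3\end{pmatrix}, \tag{2.16}$$
with
$$\begin{aligned}Z_{xx}&=-24a(1-a)-24A+8(3+r^2)B-16\delta_t,\qquad Z_{xy}=16(r^2B+\delta_t),\\ Z_{yx}&=-8A/K+8(1+3/r^2)B/K^2-16\delta_r,\qquad Z_{yy}=16(B/K^2-A/K+\delta_r),\\ W_1&=-12(a+A)+8S^2A'+8(2aA_2-2A-S^2A'+3B-2B')/K,\\ W_3&=-4(a+A+A/K),\qquad W_2=W_3+8B/K,\\ W_5&=4\sqrt\pi\,rA_1,\qquad W_4=-W_5+8\sqrt\pi\,(L^2B_1-aA_1)/(Kr).\end{aligned} \tag{2.17}$$

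### 2.5. Comparison with previous theories

**Smooth spheres.** For $\mu=0$ the rotational variables decouple. The collisional parts of $N_{xx}$ and $H_{11}$ become $\nu(1+e)(3-e)/5$ and $\nu(1+e)(49-33e)/60$. Also
$$E_t=1-\tfrac25\Gamma(1+e)(1-3e),\qquad s_1^T=5+3\Gamma(1+e)^2(2e-1).$$
These are the expressions of the GD- and GG-theories with the fourth cumulant set to zero.

**Constant tangential restitution.** For $\mu\to\infty$ one has $A_l=b_0$ and $B_l=b_0^2$. Dropping $\Omega,\mathbf m_3,\mathbf m_4$ in the dilute dry limit gives the approximation of Kremer *et al.* (2014). The collisional factors multiplying the kinetic stress and the two kinetic heat fluxes agree with equations (51) and (52) of Kremer (2024).

**Conservative rough spheres.** If in addition $e=\beta_0=\theta=1$, the dilute dry limit of (2.10) is
$$\eta=\frac5{8d^2}\sqrt{\frac T\pi}\,\frac{(1+K)^2(3+10K)}{6+33K+35K^2},$$
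the value of Condiff *et al.* (1965). For $K=2/5$ it is about 5% above the value obtained without $\Omega$. The Onsager–Casimir relations hold at every density. Indeed, $\mathsf Q$ and the upper $3\times3$ block of $\mathsf G$ are symmetric, $W_4=-W_5$, and $U_\alpha+V_\alpha=\pm C_\alpha\ell_\alpha$, with the minus sign only for $\alpha=4$.

**Dissipation rate.** For weak friction and $e$ close to 1, the condition $\zeta_r=0$ gives $\theta\simeq4\mu/\pi$ and
$$3\zeta_t/\nu\simeq2(1-e)+\pi\mu-(4+2/K)\mu^2 .$$
For $K=2/5$ this corresponds to $e_{\rm eff}=e-\frac\pi2\mu+\frac92\mu^2$, the result of Jenkins & Zhang (2002).

The rate $\zeta_r$ agrees with Herbst *et al.* (2000). Equation (18) of their arXiv version has $B_2$ where our $\zeta_t$ has $B_0$. The choice $B_0$ is the one required by the energy lost per collision, $a(1-a)g_n^2+b[1-b(1+1/K)]g_t^2$.

Two further properties follow from (2.10).

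**Proposition 1.** *For all $e\in[0,1]$, $\mu>0$, $\beta_0\in(-1,1]$, $K\in(0,2/3]$ and $\theta>0$,*
$$Q_{xx}<0,\qquad Q_{yy}<0,\qquad\det(\mathsf Q/20)\ge\frac{8B}{125K^2}>0 .$$
*Hence, in the steady suspension, both eigenvalues of $\mathsf N$ have positive real part and (2.10) has no pole.*

The proof is in Appendix C.

**Proposition 2.** *In the steady suspension with $\gamma_r>0$, fix $T$, $\phi$ and $g_0$, and put $\tilde\mu=\mu a/L$. Then*
$$\eta=nT\,\frac{\big[1+\frac45\Gamma(2a+3\tilde\mu)\big]\big[1+\frac45\Gamma\big(6a^2-4a+(6a-1)\tilde\mu\big)\big]}{2\gamma+\frac45\nu a(2-a)-\frac\pi5\nu\big(3a-2-\frac13S^2\big)\tilde\mu}+\frac{n\nu d^2}{60}\Big(4a+\frac{3\pi}4\tilde\mu\Big)+O(\mu^2). \tag{2.18}$$
*If $e\ge5/9$, then $\partial\eta/\partial\mu>0$ at $\mu=0$ for every density.*

*Proof.* By (2.5), up to $O(\mu^2)$ we have $A=\pi\tilde\mu/4$, $A_1=\tilde\mu$, $A'=A/2$ and $B_l=0$. The quantities $N_{xy},N_{yx},E_r$ are $O(\mu)$, while $N_{yy}\to2\gamma_r$. The ratio in (2.10) is therefore $E_t/N_{xx}+O(\mu^2)$, which gives (2.18). For $e\ge5/9$ we have $3a-2\ge1/3>S^2/3$. Both factors of the numerator are then positive and increase with $\tilde\mu$, the denominator decreases, and the last term increases. ∎

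For $e=\theta=1$, $K=2/5$ and $\gamma\ll\nu$, the slope $\partial\ln\eta/\partial\mu$ at $\mu=0$ has the limits
$$\frac{\pi(1-S^2/3)}{4L}\simeq0.32\quad(\Gamma\to0),\qquad\frac{\pi(25+\pi-\pi S^2/3)}{4(12+\pi)L}\simeq0.76\quad(\Gamma\gg1).$$

Friction thus changes the viscosity at the same order in $\mu$ as it changes $e_{\rm eff}$. The usual substitutes do not reproduce this change:

- Using $e_{\rm eff}$ only in the dissipation rate, as the CBC-theory does, omits it.
- Inserting $e_{\rm eff}<e$ in the smooth-sphere viscosity gives the wrong sign for $\Gamma\gg1$, where that viscosity increases with $e$.
- Refitting $g_0$ cannot supply it without also changing the pressure (2.6).
- A small constant $b$ changes $N_{xx}$ by $\frac85\nu(1-a)b\ge0$, whereas weak Coulomb friction lowers $N_{xx}$ for $e\ge5/9$.

## 3. Future

Equations (2.9)–(2.17) can replace the frictionless baseline of a two-fluid model without any new adjustable parameter. They have not been compared with simulations, and the error due to (2.4) has not been estimated. That error may be large in dry cooling with weak friction. There the equation $\zeta_t=\zeta_r$ can lack a solution, and Herbst *et al.* (2000) observed strongly non-Gaussian spin distributions near the onset of that regime.

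Couple stresses and second-order energy sources lie beyond the order retained here, and may matter near a bed or a wall. The next step is to combine the present coefficients with the saltation and enduring-contact terms of the CBC-theory. This would show how much of its fitted dependence on $\mu$ follows from binary collisions alone.

## Appendix A. Collision integrals

### A.1. Sources and fluxes

For a colliding pair, scale the velocities with the fields at the contact point and set
$$\mathbf c_{1,2}=(\mathbf X\pm\mathbf x)/\sqrt2,\qquad\mathbf w_{1,2}=(\mathbf y\pm\mathbf Y)/\sqrt2 .$$
By (2.1), collisions leave $\mathbf X$ and $\mathbf Y$ unchanged. Let $\langle\cdot\rangle$ be the normalized average over uniform $\mathbf k$ and standard Gaussian $\mathbf X,\mathbf Y,\mathbf x,\mathbf y$, with weight $\xi\Theta(\xi)$, where $\xi=\mathbf k\cdot\mathbf x$.

The two centres lie at $\mp d\mathbf k/2$ from the contact point. Expanding about this point gives $\int\psi J_E=\mathcal S[\psi]-\nabla\cdot\boldsymbol{\mathcal F}[\psi]$, with
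$$\mathcal S[\psi]=\frac{n\nu}2\langle(1+\Xi)\Delta(\psi_1+\psi_2)\rangle,\qquad\boldsymbol{\mathcal F}[\psi]=\frac{n\nu d}4\langle(1+\Xi)\,\mathbf k\,\Delta(\psi_2-\psi_1)\rangle, \tag{A1}$$
$$\Xi=\Phi_1+\Phi_2-\frac d2\Big[(\mathbf X\cdot\mathbf x)\,\mathbf k\cdot\nabla\ln T+(\mathbf Y\cdot\mathbf y)\,\mathbf k\cdot\nabla\ln T_r+\sqrt{2/T}\,k_ix_j\partial_iu_j\Big].$$
The gradient term is $\frac d2\mathbf k\cdot\nabla\ln(f_{M2}/f_{M1})$. If $\psi$ depends on position through the fields, the term $\mathcal F_i[\partial_i\psi]$ must be added. We write $\varsigma=\sqrt{\pi/2}$, so that $\nu d=12\Gamma\sqrt{2T}/\varsigma$.

### A.2. A frame in which the friction law separates

The slip velocity is $\mathbf g_t=\sqrt{2T}(\mathbf x_t+r\,\mathbf y\times\mathbf k)$. The vectors $(\mathbf x_t+r\,\mathbf y\times\mathbf k)/L$ and $(r\mathbf x_t-\mathbf y\times\mathbf k)/L$ are independent standard Gaussians in the tangent plane.

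Let the first vector be $\rho\,\mathbf e_1$ with $\rho>0$. Let the second have components $z_1,z_2$ along $\mathbf e_1$ and $\mathbf e_2=\mathbf k\times\mathbf e_1$, and put $z_3=\mathbf y\cdot\mathbf k$. In the frame $(\mathbf k,\mathbf e_1,\mathbf e_2)$,
$$\begin{aligned}\mathbf x&=\Big(\xi,\frac{\rho+rz_1}L,\frac{rz_2}L\Big),&\Delta\mathbf x&=-2(a\xi,Lb\rho,0),\\ \mathbf y&=\Big(z_3,\frac{z_2}L,\frac{r\rho-z_1}L\Big),&\Delta\mathbf y&=-2\Big(0,0,\frac{Lb\rho}{Kr}\Big).\end{aligned} \tag{A2}$$
The five variables are independent. The $z_i$ are standard normal, and $\xi,\rho$ have densities $\xi\mathrm e^{-\xi^2/2}$ and $\rho\,\mathrm e^{-\rho^2/2}$. The function $b=b_0\min(1,\tau\xi/\rho)$ does not involve the $z_i$.

Define $A_l=\langle b\,\xi^l\rho^2\rangle/\langle\xi^l\rho^2\rangle$, and define $B_l$ in the same way with $b^2$. With $t=\rho/\xi$,
$$\{A_l,B_l\}=\tfrac12(l+2)(l+4)\int_0^\infty\{b,b^2\}\,\frac{t^3\,dt}{(1+t^2)^{3+l/2}} .$$
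Splitting the integral at $t=\tau$ gives (2.5).

The moments of $\xi$ of orders 1 to 4 are $\varsigma,2,3\varsigma,8$. Moreover,
$$\langle b\rho^2\rangle=2A,\quad\langle b\xi\rho^2\rangle=2\varsigma A_1,\quad\langle b\xi^2\rho^2\rangle=4A_2,\quad\langle b\rho^4\rangle=8A-4A', \tag{A3}$$
and the same holds for $b^2$ with $B$ in place of $A$. The last relation follows from $\langle b\rho^2(\xi^2+\rho^2)\rangle=6\langle b\rho^2\rangle$, which holds because $b$ depends only on $t$.

### A.3. Quadratic brackets

From (A2),
$$\begin{aligned}\mathbf x\cdot\Delta\mathbf x&=-2a\xi^2-2b\rho(\rho+rz_1),&\mathbf y\cdot\Delta\mathbf y&=-2b\rho(\rho-z_1/r)/K,\\ \mathbf y\cdot\Delta\mathbf x&=-2a\xi z_3-2b\rho z_2,&\mathbf x\cdot\Delta\mathbf y&=-2b\rho z_2/K,\end{aligned}$$
with $\mathbf x\cdot\mathbf y=\xi z_3+\rho z_2$ and $\Delta\mathbf x\cdot\Delta\mathbf y=0$. Averaging over the $z_i$ and using (A3) gives the averages of the following products of a row and a column:

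| | $1$ | $x^2$ | $y^2$ |
|---|---|---|---|
| $\mathbf x\cdot\Delta\mathbf x$ | $-4(a+A)$ | $-24(a+A)-8S^2A'$ | $-12(a+A)+8S^2A'$ |
| $K\,\mathbf y\cdot\Delta\mathbf y$ | $-4A$ | $-16A-8S^2A'$ | $-20A+8S^2A'$ |
| $\lvert\Delta\mathbf x\rvert^2$ | $8(a^2+L^2B)$ | $48a^2+(48+32r^2)B+16r^2B'$ | $24a^2+(24+40r^2)B-16r^2B'$ |
| $K^2\lvert\Delta\mathbf y\rvert^2$ | $8L^2B/r^2$ | $(32+48/r^2)B+16B'$ | $(40+24/r^2)B-16B'$ |

The remaining products are
$$\begin{aligned}\langle(\mathbf x\cdot\Delta\mathbf x)^2\rangle&=32a^2+32aA_2+(32+8r^2)B-16B',\\ \langle(\mathbf y\cdot\Delta\mathbf y)^2\rangle&=[(32+8/r^2)B-16B']/K^2,\\ \langle(\mathbf x\cdot\Delta\mathbf x)(\mathbf y\cdot\Delta\mathbf y)\rangle&=(16aA_2+24B-16B')/K,\\ \langle(\mathbf x\cdot\mathbf y)(\mathbf y\cdot\Delta\mathbf x)\rangle&=-4(a+A),\qquad\langle(\mathbf x\cdot\mathbf y)(\mathbf x\cdot\Delta\mathbf y)\rangle=-4A/K,\\ \langle(\mathbf y\cdot\Delta\mathbf x)^2\rangle&=8(a^2+B),\qquad\langle(\mathbf x\cdot\Delta\mathbf y)^2\rangle=8B/K^2,\\ \langle(\mathbf y\cdot\Delta\mathbf x)(\mathbf x\cdot\Delta\mathbf y)\rangle&=8B/K.\end{aligned}$$

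For $u,v\in\{x,y\}$, define
$$Z_{uv}=\langle(v^2-3)\Delta(u^2)\rangle,\qquad Q_{uv}=\big\langle2(\mathbf v\cdot\mathbf u)(\mathbf v\cdot\Delta\mathbf u)+(\mathbf v\cdot\Delta\mathbf u)^2-\tfrac13v^2\Delta(u^2)\big\rangle,$$
so that $Q_{uv}=\langle(\mathbf{vv})^\circ:\Delta(\mathbf{uu})\rangle$. Define also
$$W_1=\langle x_iy_j\Delta(x_iy_j)\rangle,\quad W_2=\langle x_jy_i\Delta(x_iy_j)\rangle,\quad W_3=\langle(\mathbf x\cdot\mathbf y)\Delta(\mathbf x\cdot\mathbf y)\rangle,$$
$$W_4=\sqrt2\langle\mathbf x\cdot\Delta(\mathbf x\times\mathbf y)\rangle,\qquad W_5=\sqrt2\langle(\mathbf x\times\mathbf y)\cdot\Delta\mathbf x\rangle .$$
The triple products follow directly from (A2):
$$\langle(\mathbf x\times\mathbf y)\cdot\Delta\mathbf x\rangle=4\varsigma rA_1,\qquad\langle\mathbf x\cdot(\Delta\mathbf x\times\Delta\mathbf y)\rangle=8\varsigma(L^2B_1-aA_1)/(Kr).$$
Substitution gives (2.11) and (2.17).

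As a check on the terms in $A'$ and $B'$, differentiating the Maxwellian with respect to $T_r$ requires $\theta\partial_\theta\zeta_t=-\nu Z_{xy}/12$. This holds because (2.5) gives $\theta\partial_\theta A=-S^2A'$ and $\theta\partial_\theta B=-S^2B'$.

Finally, the averages with one extra factor $\xi$ are
$$\begin{gathered}\langle\xi x^2\rangle=5\varsigma,\quad\langle\xi y^2\rangle=3\varsigma,\quad\langle\xi\,\mathbf x\cdot\Delta\mathbf x\rangle=-\varsigma(6a+4A_1),\quad\langle\xi\,\mathbf y\cdot\Delta\mathbf y\rangle=-4\varsigma A_1/K,\\ \langle\xi\Delta(x^2)\rangle=-8\varsigma R_t,\qquad\langle\xi\Delta(y^2)\rangle=-8\varsigma R_r.\end{gathered} \tag{A4}$$

## Appendix B. First-order equations

### B.1. Energy sources and collisional stress

Equation (A1) gives $\zeta_t=-\nu\langle\Delta(x^2)\rangle/6$ and $\zeta_r=-\nu\langle\Delta(y^2)\rangle/6$. By isotropy, the velocity-gradient term of $\Xi$ contributes through $\frac13\langle\xi\Delta(x^2)\rangle\nabla\cdot\mathbf u$ and its analogue for $y$. With (A4), this gives the rates in (2.6) and (2.7).

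The collisional stress is $P^c_{ij}=-\frac14n\nu d\sqrt{2T}\langle(1+\Xi)k_i\Delta x_j\rangle$. Its zeroth-order part is $4a\Gamma nT\delta_{ij}$. From (A4),
$$\langle(\mathbf{xx})^\circ:\mathbf k\Delta\mathbf x\rangle=-\tfrac43\varsigma(2a+3A_1),\qquad\langle(\mathbf{yy})^\circ:\mathbf k\Delta\mathbf x\rangle=0 .$$
At fixed $\mathbf k$, the averages of $\Delta\mathbf x\,\mathbf x$ and $\Delta\mathbf x\,(\mathbf y\times\mathbf k)$ are $-4a\mathbf{kk}-2A(\mathsf 1-\mathbf{kk})$ and $-2rA(\mathsf 1-\mathbf{kk})$. Averaging over $\mathbf k$ then gives the first-order part
$$\tfrac45\Gamma nT(2a+3A_1)\Pi_{ij}-n\nu d^2\Big[\frac{4a+3A}{30}D_{ij}+\frac a9\delta_{ij}\nabla\cdot\mathbf u+\frac A6\epsilon_{ijk}\big(\tfrac12\nabla\times\mathbf u-\bar{\boldsymbol\omega}\big)_k\Big]. \tag{B1}$$
The kinetic stress is $nT(\mathsf 1+\Pi)$. The collisional torque on the spins is $-\epsilon_{kij}P_{ij}$, by conservation of angular momentum.

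### B.2. Tensor moments

Multiply (2.3) by $(\mathbf{cc})^\circ$ or $(\mathbf{ww})^\circ$ and integrate. These polynomials are harmonic, so the noise terms drop out and the drag gives the rates $2\gamma$ and $2\gamma_r$. By isotropy, the terms of $\Xi$ in $\Pi$ and $\Omega$ give $\nu\mathsf Q/20$ acting on $(\Pi,\Omega)$.

Streaming and $\mathcal F_i[\partial_i\psi]$ together give the forcing $-2(1+4a\Gamma)\mathsf D$ in the equation for $\Pi$. The gradient term of $\Xi$ adds $-\frac{6\Gamma}{5\varsigma}\langle(\mathbf{kx})^\circ:\Delta(\mathbf{uu})\rangle\mathsf D$, with $\mathbf u=\mathbf x$ in the equation for $\Pi$ and $\mathbf u=\mathbf y$ in that for $\Omega$.

Since $\xi$ becomes $-e\xi$ in a collision, (A4) shows that these averages equal $\varsigma[e(6a+4A_1)-10a+\frac83R_t]$ and $\frac83\varsigma R_r$. The total forcing is therefore $-2(E_t,E_r)\mathsf D$.

In dry cooling, $\Pi$ and $\Omega$ scale as $T^{-1/2}$. The time derivatives of $T\Pi$ and $T_r\Omega$ then give the rate $-\bar\zeta/2$. In the steady suspension they vanish. In both cases $\mathsf N(\Pi,\Omega)=-2(E_t,E_r)\mathsf D$, and (B1) gives (2.10).

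### B.3. Vector moments

For each $\alpha$,
$$\boldsymbol\psi^{(\alpha)}_1+\boldsymbol\psi^{(\alpha)}_2=\mathbf X\cdot\mathsf M^\alpha+\mathbf Y\cdot\tilde{\mathsf M}^\alpha+\dots$$
The omitted terms are cubic Hermite polynomials in $(\mathbf X,\mathbf Y)$. They are conserved and orthogonal to $\mathbf X$ and $\mathbf Y$, so they do not contribute. The average of $\boldsymbol\psi^{(\alpha)}_1-\boldsymbol\psi^{(\alpha)}_2$ over $\mathbf X,\mathbf Y$ is denoted by $\mathbf o^\alpha/\sqrt2$. Direct expansion gives:

| $\alpha$ | $\sqrt2M^\alpha_{li}$ | $\sqrt2\tilde M^\alpha_{li}$ | $\mathbf o^\alpha$ |
|---|---|---|---|
| 1 | $\frac53(x^2-3)\delta_{li}+2(\mathbf{xx})^\circ_{li}$ | 0 | $(x^2-5)\mathbf x$ |
| 2 | $(y^2-3)\delta_{li}$ | $2y_lx_i$ | $(y^2-3)\mathbf x$ |
| 3 | $(\mathbf{yy})^\circ_{li}$ | $x_ly_i+\delta_{li}\mathbf x\cdot\mathbf y-\frac23y_lx_i$ | $(\mathbf{yy})^\circ\cdot\mathbf x$ |
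| 4 | $\sqrt2\epsilon_{ilm}y_m$ | $\sqrt2\epsilon_{iml}x_m$ | $\sqrt2\,\mathbf x\times\mathbf y$ |

The term of $\mathcal S[\boldsymbol\psi^{(\alpha)}]$ linear in $\Phi$ is $n\nu\sum_\beta G_{\alpha\beta}\mathbf m_\beta/(6C_\beta)$, where
$$G_{\alpha\beta}=\langle M^\beta_{li}\Delta M^\alpha_{li}+\tilde M^\beta_{li}\Delta\tilde M^\alpha_{li}\rangle .$$
Inserting the table gives (2.16).

The zeroth-order flux of $\boldsymbol\psi^{(\alpha)}$ is $n\Gamma\sqrt T F_\alpha\mathsf 1$, with $F_\alpha=-\langle\Delta(\mathbf k\cdot\mathbf o^\alpha)\rangle/\varsigma$. Equations (A2)–(A4) give the values listed in §2.4. Writing $[\,\cdot\,]=\sqrt2\langle\cdot\rangle/\varsigma$, they also give:

| $\alpha$ | $[\mathbf x\cdot\Delta\mathsf M\cdot\mathbf k]$ | $[\mathbf y\cdot\Delta\tilde{\mathsf M}\cdot\mathbf k]$ | $[\Delta\mathbf x\cdot\mathsf M\cdot\mathbf k]$ | $[\Delta\mathbf y\cdot\tilde{\mathsf M}\cdot\mathbf k]$ |
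|---|---|---|---|---|
| 1 | $4e(3a+2A_1)-20a-8R_t$ | 0 | $-4(3a+2A_1)$ | 0 |
| 2 | $-8R_r$ | $8eA_1/K-12a$ | 0 | $-8A_1/K$ |
| 3 | $8R_r/3$ | $-8eA_1/(3K)$ | 0 | $8A_1/(3K)$ |
| 4 | $-8A/(\sqrt\pi Kr)$ | $-8rA/\sqrt\pi$ | $-8rA/\sqrt\pi$ | $-8A/(\sqrt\pi Kr)$ |

After division by $-n\sqrt T$, the equation for $\mathbf m_\alpha$ has three forcing terms:

1. The gradient term of $\Xi$ gives $\Gamma$ times the first two columns, multiplying $\nabla\ln T$ and $\nabla\ln T_r$ respectively.
2. Streaming gives $5\delta_{\alpha1}\nabla\ln T+3\delta_{\alpha2}\nabla\ln T_r$. This is multiplied by $1+4a\Gamma$ through $\mathcal F_i[\partial_i\psi]$, because $\mathbf c\cdot\partial_{\mathbf c}\boldsymbol\psi^{(1)}=3\boldsymbol\psi^{(1)}+10\mathbf c$ and $\mathbf w\cdot\partial_{\mathbf w}\boldsymbol\psi^{(2)}=2\boldsymbol\psi^{(2)}+6\mathbf c$.
3. The rest of $\mathcal F_i[\partial_i\psi]$ combines with $-\nabla\cdot\boldsymbol{\mathcal F}$ to give the last term of (B2).

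The noise produces only multiples of $\mathbf c$, whose mean vanishes. Drag and the time dependence of the scales give the diagonal term of $\mathsf H$. Hence
$$\partial_t^{(0)}\mathbf m_\alpha+\sum_\beta H_{\alpha\beta}\mathbf m_\beta=-\sqrt T\Big[U_\alpha\nabla\ln T+V_\alpha\nabla\ln T_r+\frac{\nabla(\Gamma\varpi_\alpha F_\alpha)}{\varpi_\alpha}\Big], \tag{B2}$$
where $\varpi_\alpha=nT^{(1+i_\alpha)/2}T_r^{j_\alpha/2}$.

The kinetic heat flux is $\frac12nT^{3/2}(\mathbf m_1+\theta\mathbf m_2)$. The collisional one is $-\frac14n\nu d\langle\Xi\,\mathbf k\,(T\,\mathbf X\cdot\Delta\mathbf x+T_r\mathbf Y\cdot\Delta\mathbf y)\rangle$. The last two columns of the table, with the averages of $\mathbf x\cdot\Delta\mathbf x$ and $\mathbf y\cdot\Delta\mathbf y$, give
$$\mathbf q=nT^{3/2}\sum_\alpha\ell_\alpha\mathbf m_\alpha-\frac{n\nu d^2}6\Big[(a+A)\nabla T+\frac AK\nabla T_r\Big]. \tag{B3}$$

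### B.4. Normal solution

The relation $T_r=T_r(n,T)$ is preserved by the homogeneous dynamics if $\Lambda_r=h_T\Lambda_t$. Differentiating this identity gives (2.8), because either $h_T$ is constant (cooling) or $\Lambda_t=0$ (steady state). It follows that
$$\partial_t^{(0)}\nabla\ln T=-\lambda_T\nabla\ln T-\lambda_n\nabla\ln n .$$
Insert $\mathbf m=-\mathsf v_T\nabla\ln T-\mathsf v_n\nabla\ln n$ in (B2). The coefficients are lengths and are constant in time in both reference states. This gives (2.15), and (B3) gives (2.14).

If $T_r$ is kept as a field, write $\mathbf m=-\mathsf v\,\nabla(\ln n,\ln T,\ln T_r)$ instead. The $4\times3$ matrix $\mathsf v$ solves $\mathsf H\mathsf v+\mathsf v\mathsf J=\sqrt T\,\mathsf s$. Here $\mathsf J$ is the logarithmic Jacobian of $(0,\Lambda_t,\Lambda_r)$, and $\mathsf s$ collects the coefficients in the bracket of (B2).

For the bulk viscosity, let $\ln T_r$ exceed its slaved value by $\vartheta\nabla\cdot\mathbf u$. Equation (2.7), with $D\ln n/Dt=-\nabla\cdot\mathbf u$ and $\partial_t^{(0)}\vartheta=\bar\zeta\vartheta/2$, gives (2.13). At fixed $T+T_r$, the temperatures are shifted by
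$$(\delta\ln T,\ \delta\ln T_r)=(-\theta,1)\,\frac{\vartheta\,\nabla\cdot\mathbf u}{1+\theta h_T}.$$
The resulting change of $p$ is the second term of $\eta_b$. The same shifts in $\Lambda_t$ and $\Lambda_r$ complete the first-order energy source.

## Appendix C. Proof of Proposition 1

Let $\mathsf q=-\mathsf Q/20$ and $\hat B=B/K^2$. From (2.5),
$$B=b_0^2\sigma,\qquad B'=(1-\sigma)B,\qquad A'=\tfrac12(A-b_0\sigma^2),\qquad A\le b_0\le\min(K,2/5).$$
With $u=2\operatorname{arccot}\tau$, we have $A=\frac12b_0\sigma(1+u/\sin u)$. Since $u/\sin u\ge1+u^2/6$ and $u^2/4\ge1-\sigma$,
$$A\ge b_0\sigma\big[1+\tfrac13(1-\sigma)\big],\qquad A/K\ge\hat B\big[1+\tfrac13(1-\sigma)\big]. \tag{C1}$$
In particular, $0\le A'\le1/5$ and $B\le4/25$.

**First row.** Write
$$q_{xx}=\tfrac45\big(c_0+\tfrac16r^2B+\tfrac23S^2A'+\tfrac13r^2B'\big),\qquad c_0=a(2-a)+2A-2aA_2-b_0^2\sigma^2 .$$
At fixed $A,A_2,\sigma$, the quantity $c_0$ is concave in $a\in[\frac12,1]$. At $a=\frac12$ it equals $\frac34+\frac12A+b_0\sigma^2(\frac12-b_0)$. At $a=1$ it equals $1-A+b_0\sigma^2(1-b_0)$. Hence $c_0\ge3/5$.

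Next, $q_{xy}=\frac23r^2B-\frac4{15}r^2B'+\frac4{15}S^2A'$. Using $S^2/\theta\le1/K$, we obtain
$$q_{xx}\ge\tfrac{12}{25}+\tfrac15q_{xy},\qquad0\le q_{xy}\le\frac{4\theta}{25K}. \tag{C2}$$

**Second row.** Since $\delta_r\le A'/K-(1-\sigma)\hat B$, (C1) gives
$$q_{yy}\ge\hat B\big[\tfrac{16}{15}+\tfrac4{15}\sigma-\tfrac{14}{15}+\tfrac8{15}(1-\sigma)\big]\ge\tfrac25\hat B .$$
Write $q_{yx}=q'+4B/(5K\theta)$. Since $\delta_r\ge-(1-\sigma)\hat B$, (C1) also gives
$$q_{yy}-5q'=\frac{2A}K-\tfrac85\hat B+\tfrac45\delta_r\ge\hat B\big[\tfrac25-\tfrac2{15}(1-\sigma)\big]>0 .$$

Combining these bounds with (C2),
$$\det\mathsf q\ge\tfrac{12}{25}q_{yy}+\tfrac15q_{xy}(q_{yy}-5q')-\frac{4Bq_{xy}}{5K\theta}\ge\frac{24-16}{125}\hat B .$$
Adding the non-negative diagonal drag rates keeps both the trace and the determinant positive. ∎
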